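\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\girth}{girth}
\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Torus}{\mathbb T}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cred}{\textup C^*_{\textup r}}
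\newcommand*{\Cont}{\textup C}
\newcommand*{\Contc}{\textup C_{\textup c}}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\cm}{\mathcal C}
\newcommand*{\rred}{\rtimes_{\textup r}}
\newcommand*{\Bred}{B_{\textup r}}
\newcommand*{\source}{\textup s}
\newcommand*{\range}{\textup r}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\onto}{\twoheadrightarrow}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Reduced crossed products for non-Hausdorff symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buss, Meyer and Zhu split a full crossed product by~\(G\) into one by~\(H\) and one by a crossed module \(H\to G\).  We define reduced crossed products for crossed modules and study the reduced form of this theorem, also for extensions of crossed modules and for groupoids.  A surjective comparison map always exists.  For crossed modules of groups, it is invertible for all extensions with a given kernel if and only if the Hausdorff quotient of the kernel is exact.  Without exactness, it can fail to be injective even for the group \(\Cst\)-algebras of a central extension of finitely generated groups.  We also decompose the crossed product by any crossed module of locally compact groups into twisted group crossed products and fibres.
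\end{abstract}
\subjclass[2020]{46L55, 22D25, 20F06}
\keywords{Crossed module, reduced crossed product, exact group, groupoid, graphical small cancellation}
\maketitle

\section{Introduction}
\label{sec:introduction}

The quotient of a locally compact group by a normal subgroup that is not closed is useless as a topological group, but it may still act on \(\Cst\)-algebras.  Buss, Meyer and Zhu~\cite{BMZ} make this precise by replacing the quotient by a crossed module \(\partial\colon H\to G\).  Their main theorem says that an action of~\(G\) on a \(\Cst\)-algebra~\(A\) induces an action of the crossed module on \(A\rtimes H\), and that
\begin{equation}
  \label{eq:full}
  (A\rtimes H)\rtimes(G,H)\cong A\rtimes G.
\end{equation}
All crossed products here are full.  Harmonic analysis and index theory usually need reduced ones, so we ask whether
\begin{equation}
  \label{eq:reduced}
  (A\rred H)\rred(G,H)\cong A\rred G.
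\end{equation}

A useful example to keep in mind is a central extension \(\Z\into H\onto G\).  Then \(A\rred H\) is a \(\Cst\)-algebra over the circle, and~\eqref{eq:reduced} asserts that its fibre at~\(1\) is \(A\rred G\).  At the other extreme, \(\partial\) may be injective with dense range.  Then it is not even clear that \(A\rred H\) acts on \(A\rred G\).  For general group homomorphisms it does not, as a dense free subgroup of \(\textup{SU}(2)\) shows.

We first prove that crossed modules are never this badly behaved.  If~\(\partial\) has dense range, then \(G\) is the quotient of a semidirect product \(H\rtimes L\) by an amenable normal subgroup, and~\(L\) is amenable as well (Theorem~\ref{the:structure}).  Hence nothing nonamenable is hidden between \(\partial(H)\) and its closure~\(\bar H\).  This justifies defining the reduced crossed product through the regular representation of the \emph{Hausdorff quotient} \(G/\bar H\).

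Our main result concerns a \emph{tower} \(H\to K\to G\), in which each of the three homomorphisms is a crossed module.  Towers with trivial~\(H\) give the situation of~\eqref{eq:full}, and every strict extension of crossed modules gives a tower.  For any action of \((G,H)\) on~\(A\), we construct a canonical surjection
\begin{equation}
  \label{eq:kappa}
  \kappa\colon\bigl(A\rred(K,H)\bigr)\rred(G,K)\onto A\rred(G,H),
\end{equation}
and we show that it is an isomorphism if the Hausdorff quotient of \((K,H)\) is an exact group (Theorem~\ref{the:main}).  In particular, \eqref{eq:reduced} holds for every crossed module with exact~\(H\).  No assumption on \(G\), on~\(\partial\), or on separability is needed.

One would like to drop the exactness assumption, which plays no role for closed normal subgroups.  This is impossible.  The map~\(\kappa\) is invertible for all extensions with a given kernel \emph{if and only if} the Hausdorff quotient of that kernel is exact (Theorem~\ref{the:sharp}).  Moreover, \eqref{eq:reduced} itself can fail with \(A=\C\): we construct a central extension \(\Z\into H\onto G\) of finitely generated groups for which the kernel of \(\Cred(H)\to\Cred(G)\) is not generated by the elements \(z-1\) with~\(z\) in the central subgroup (Theorem~\ref{the:counter}).  We also explain why changing the definition of the reduced crossed product does not help.

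The isomorphism~\eqref{eq:full} is proved in~\cite{BMZ} for crossed modules of groupoids.  We extend it to towers of groupoids and construct~\eqref{eq:kappa} in that generality, assuming second countability (Theorem~\ref{the:groupoids}).  Again, \eqref{eq:reduced} holds if the group bundle~\(H\) is exact.

The closest earlier work is by Buss and Meyer.  They extend~\eqref{eq:full} to strict extensions of crossed modules of groups in~\cite{BM} and prove an analogue for groupoid fibrations in~\cite{BMfib}, both for full crossed products.  In~\cite{BM}, they also reduce crossed products by a crossed module to group crossed products and fibres.  This requires a certain subquotient to be equivalent to an Abelian crossed module, which they show is not always the case.  Theorem~\ref{the:decompose} gives such a reduction, with more steps, for all crossed modules of locally compact groups.  Reduced decomposition theorems are known for closed normal subgroups~\cite{KWperm}, for extensions of Hausdorff groupoids~\cite{LaLonde}, and for inverse semigroup actions under an inner exactness assumption~\cite{BEM}; the last article also has counterexamples involving non-Hausdorff groupoids.  The sources of our tools are indicated where we use them.

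Throughout, locally compact spaces are Hausdorff, and representations are non-degenerate and act on Hilbert spaces.  We write \(\rho\prec\sigma\) for weak containment and \(\lambda_G\) for the left regular representation of~\(G\).  The fibre at~\(y\) of a \(\Cont_0(Y)\)-algebra~\(D\) is \(D_y\defeq D/\Cont_0(Y\setminus\{y\})D\).

\section{Crossed modules}
\label{sec:crossed_modules}

\begin{definition}
  A \emph{crossed module} \(\cm=(G,H,\partial,c)\), briefly \((G,H)\), consists of locally compact groups \(G\) and~\(H\), a continuous homomorphism \(\partial\colon H\to G\), and a continuous action~\(c\) of~\(G\) on~\(H\) by automorphisms, with
  \[
  \partial(c_g(h))=g\partial(h)g^{-1},\qquad c_{\partial(h)}(k)=hkh^{-1}
  \]
  for \(g\in G\) and \(h,k\in H\).  The closure~\(\bar H\) of \(\partial(H)\) is normal in~\(G\).  We call \(G/\bar H\) the \emph{Hausdorff quotient} of~\(\cm\).
\end{definition}

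If \(M\subseteq G\) is a closed subgroup, we put \(H_M\defeq\partial^{-1}(M)\).  Then \((M,H_M)\) is again a crossed module.

\begin{example}
  Closed normal subgroups and central extensions are crossed modules.  So are a dense embedding \(\Z\to\Torus\) and the inclusion \(\bigoplus F_n\to\prod F_n\) for finite groups~\(F_n\).  In the last three cases, the Hausdorff quotient is trivial.
\end{example}

The next theorem is modelled on work of Reid and Wesolek~\cite{RW}.  They factor injective homomorphisms with dense normal range through semidirect products, and they show that amenability passes along such maps between second countable groups.  If~\(G\) is totally disconnected, one may take~\(L\) below to be a compact open subgroup, as they do.

\begin{theorem}
  \label{the:structure}
  Let \((G,H)\) be a crossed module such that~\(\partial\) has dense range.  There is a closed subgroup \(L\subseteq G\) with the following properties:
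  \begin{enumerate}
  \item \(L\) has a compact normal subgroup~\(C\) such that \(L/C\) is solvable;
  \item the homomorphism \(q\colon H\rtimes_c L\to G\), \((h,l)\mapsto\partial(h)l\), is an open surjection;
  \item its kernel \(\Delta=\{(h^{-1},\partial(h))\mid h\in H_L\}\cong H_L\) is amenable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By the Gleason--Yamabe Theorem~\cite{MZ}, \(G\) has an open subgroup~\(U\) with a compact normal subgroup~\(C\) such that \(U/C\) is a connected Lie group.  Let \(L\subseteq U\) be the preimage of the solvable radical of \(U/C\).  Then (1) holds, and \(S\defeq U/L\) is a Lie group whose Lie algebra satisfies \([\mathfrak s,\mathfrak s]=\mathfrak s\).  Let \(p\colon U\to S\) be the quotient map.  The homomorphism \(\psi\defeq p\circ\partial\colon H_U\to S\) has dense range because \(U\) is open.

  We claim that \(\psi\) is open.  The linear span of the subspaces \((1-\Ad\psi(h))\mathfrak s\) for \(h\in H_U\) is closed.  So it contains \((1-\Ad s)\mathfrak s\) for all \(s\in S\), and hence \([\mathfrak s,\mathfrak s]=\mathfrak s\).  Choose \(h_1,\dotsc,h_k\in H_U\) with \(\sum_i(1-\Ad\psi(h_i))\mathfrak s=\mathfrak s\), and define
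  \begin{alignat*}{2}
    \theta&\colon S^k\to S,&\qquad (s_i)&\mapsto\prod_i s_i\psi(h_i)s_i^{-1}\psi(h_i)^{-1},\\
    \tilde\theta&\colon U^k\to H_U,&\qquad (g_i)&\mapsto\prod_i c_{g_i}(h_i)h_i^{-1}.
  \end{alignat*}
  The derivative of~\(\theta\) at the unit element is \((\xi_i)\mapsto\sum_i(1-\Ad\psi(h_i))\xi_i\), which is surjective.  Hence \(\theta\circ p^{\times k}=\psi\circ\tilde\theta\) maps neighbourhoods of~\(1\) to neighbourhoods of~\(1\).  Since \(\tilde\theta\) is continuous and \(\tilde\theta(1)=1\), so does~\(\psi\).  This proves the claim.

  Let \(O_1\subseteq H\) and \(O_2\subseteq G\) be neighbourhoods of~\(1\).  Choose a neighbourhood \(O\subseteq U\) of~\(1\) with \(O^{-1}O\subseteq O_2\).  By the claim,
  \[
  O'\defeq O\cap p^{-1}\bigl(\psi(O_1\cap\partial^{-1}(O))\bigr)
  \]
  is a neighbourhood of~\(1\) in~\(G\).  For each \(g\in O'\) there is \(h\in O_1\) with \(\partial(h)^{-1}g\in L\cap O_2\).  Thus \(q\bigl(O_1\times(L\cap O_2)\bigr)\supseteq O'\), so that \(q\) is open.  Its range is an open, dense subgroup, which proves~(2).

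  The map \(h\mapsto(h^{-1},\partial(h))\) is an isomorphism of topological groups from~\(H_L\) onto \(\ker q\).  The conjugacy class of \(h\) in~\(H_C\) lies in the compact set \(c_C(h)\).  Locally compact groups with relatively compact conjugacy classes are amenable~\cite{Leptin}, so \(H_C\) is amenable.  The quotient \(H_L/H_C\) injects into \(L/C\) and is therefore solvable.  Hence \(H_L\) is amenable.
\end{proof}

A locally compact group~\(P\) is \emph{exact} if its reduced crossed product functor is exact.  Extensions of exact groups by exact groups are exact, and so are amenable groups and almost connected groups~\cite{KWperm}.  An action of~\(P\) on a compact space~\(Y\) is \emph{amenable} if there is a net of norm-continuous maps \(y\mapsto\mu_i^y\) from~\(Y\) to the probability densities in \(L^1(P)\) such that
\begin{equation}
  \label{eq:amenable}
  \sup_{y\in Y}\norm{g\cdot\mu_i^y-\mu_i^{gy}}_1\to0
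\end{equation}
uniformly for~\(g\) in compact sets.  A locally compact group is exact if and only if it acts amenably on some non-empty compact space~\cite{AD,BCL,OS}.

\begin{corollary}
  \label{cor:weak}
  Let \((G,H)\) be any crossed module.  Then \(\lambda_G\circ\partial\prec\lambda_H\).  If \(H\) is exact, then so is~\(\bar H\).
\end{corollary}

\begin{proof}
  The restriction of a regular representation to a closed subgroup is weakly equivalent to the regular representation of that subgroup.  So we may assume \(G=\bar H\).  Let \(P\defeq H\rtimes_c L\) as in Theorem~\ref{the:structure}.  Since \(\Delta\) is amenable, \(\lambda_G\circ q=\Ind_\Delta^P1\prec\lambda_P\).  Restricting to the closed subgroup \(H\subseteq P\) gives the first assertion.

  If \(H\) is exact, then so is~\(P\).  Let \(P\) act amenably on \(Y\neq\emptyset\), with a net~\((\mu_i)\) as above.  The \(\Delta\)-invariant probability measures on~\(Y\) form a compact \(G\)-space, which is non-empty because \(\Delta\) is amenable.  The maps \(\nu\mapsto q_*\bigl(\int\mu_i^y\,\textup d\nu(y)\bigr)\) from this space to \(L^1(G)\) are norm-continuous.  They satisfy~\eqref{eq:amenable} because \(q_*\) is an equivariant contraction and compact subsets of~\(G\) lift to compact subsets of~\(P\).  Thus \(G\) is exact.
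\end{proof}

\section{Covariant representations and reduced crossed products}
\label{sec:reduced}

Fix a crossed module \(\cm=(G,H)\) with Hausdorff quotient~\(Q\).  We recall the definitions of~\cite{BMZ}, which extend those of Green~\cite{Green}.  An \emph{action} of~\(\cm\) on~\(A\) is a continuous action~\(\alpha\) of~\(G\) together with a strictly continuous homomorphism~\(u\) from~\(H\) to the unitary multipliers of~\(A\), such that \(\alpha_{\partial(h)}=\Ad u_h\) and \(\alpha_g(u_h)=u_{c_g(h)}\).  A \emph{covariant representation} of \((A,\cm)\) is a covariant representation \(\rho=(\pi,V)\) of \((A,G,\alpha)\) with
\begin{equation}
  \label{eq:twist}
  V_{\partial(h)}=\pi(u_h)\qquad\text{for all }h\in H.
\end{equation}
The crossed product \(A\rtimes\cm\) is the quotient of \(A\rtimes G\) that has exactly these representations.  We do not distinguish a covariant representation from its integrated form.

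If \(\tau\) is a unitary representation of~\(Q\), then \(\rho\otimes\tau\defeq(\pi\otimes1,V\otimes\tau)\) is again a covariant representation of \((A,\cm)\).  This operation preserves weak containment in each variable because it factors through the canonical non-degenerate homomorphism from \(A\rtimes\cm\) to \(\Mult\bigl((A\rtimes\cm)\otimes_{\min}\Cst(Q)\bigr)\).

\begin{definition}
  A covariant representation~\(\rho\) of \((A,\cm)\) is \emph{tempered} if \(\rho\prec\sigma\otimes\lambda_Q\) for some covariant representation~\(\sigma\) of \((A,\cm)\).  The \emph{reduced crossed product} \(A\rred\cm\) is the image of \(A\rtimes\cm\) under \(\sigma\otimes\lambda_Q\) for a faithful representation~\(\sigma\) of \(A\rtimes\cm\).
\end{definition}

Thus the representations of \(A\rred\cm\) are the tempered covariant representations.

\begin{example}
  \label{exa:reduced}
  If \(H\) is trivial, we get \(A\rred G\).  If \(H\) is a closed normal subgroup, we get the reduced twisted crossed product of~\cite{KWperm}.  If \(u_h=1\) for all~\(h\), then \(A\rred\cm=A\rred Q\).  If \(Q\) is amenable, then \(1\prec\lambda_Q\) and so \(A\rred\cm=A\rtimes\cm\).
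\end{example}

\begin{lemma}
  \label{lem:induce}
  Let \(N\supseteq\bar H\) be a closed normal subgroup of~\(G\), and let \(\rho\) be a covariant representation of \((A,\cm)\).  If \(\rho|_N\) is tempered for the crossed module \((N,H)\), then \(\rho\otimes\lambda_{G/N}\) is tempered.
\end{lemma}

\begin{proof}
  We use induction of covariant representations for ordinary group actions.  It preserves weak containment, may be done in stages, and satisfies \(\Ind_N^G(\rho|_N)\cong\rho\otimes\lambda_{G/N}\); see~\cite{Green}.  By assumption, \(\rho|_N\prec\sigma\otimes\lambda_{N/\bar H}\cong\Ind_{\bar H}^N(\sigma|_{\bar H})\) for a covariant representation \(\sigma=(\pi,V)\) of \((A,(N,H))\).  Hence
  \[
  \rho\otimes\lambda_{G/N}\prec\rho'\defeq\Ind_{\bar H}^G(\sigma|_{\bar H}).
  \]
  The representation \(\rho'=(\pi',V')\) acts on functions~\(\xi\) on~\(G\) with \(\xi(gn)=V_n^*\xi(g)\) for \(n\in\bar H\).  The group acts by left translations, and \((\pi'(a)\xi)(g)=\pi(\alpha_g^{-1}(a))\xi(g)\).  It satisfies~\eqref{eq:twist} because
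  \[
  \xi(\partial(h)^{-1}g)=V_{\partial(c_g^{-1}(h))}\xi(g)=\pi(\alpha_g^{-1}(u_h))\xi(g).
  \]
  Pointwise multiplication gives a representation of \(\Cont_0(Q)\) that commutes with \(\pi'(A)\) and is covariant for~\(V'\).  Apply it to the unitary multiplier \(x\mapsto\lambda_Q(x)\) of \(\Cont_0(Q)\otimes\Comp(L^2Q)\).  The resulting unitary intertwines \(\rho'\otimes1\) and \(\rho'\otimes\lambda_Q\).  So \(\rho'\) is tempered.
\end{proof}

The following criterion adapts an argument used by Buss, Echterhoff and Willett for commutant amenability~\cite{BEW}.  Its advantage for us is that equivariance can be checked on a dense subgroup.

\begin{proposition}
  \label{pro:ucp}
  Let \(Y\) be a non-empty compact \(Q\)-space and let \(\rho=(\pi,V)\) be a covariant representation of \((A,\cm)\) on~\(\Hils\).
  \begin{enumerate}
  \item If \(\rho\) is tempered, there is a unital completely positive map \(\Phi\colon\Cont(Y)\to\pi(A)'\) with \(\Phi(g\cdot f)=V_g\Phi(f)V_g^*\) for all \(g\in G\), \(f\in\Cont(Y)\).
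  \item If the action on~\(Y\) is amenable and such a map exists, then \(\rho\) is tempered.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Let \(\rho\prec\rho'\defeq\sigma\otimes\lambda_Q\), let \(\Hils'\) be the Hilbert space of~\(\rho'\), and let \(D\defeq\rho'(A\rtimes\cm)\).  Then \(\rho\) factors through a representation of~\(D\), which extends to \(\Mult(D)\subseteq\Bound(\Hils')\).  By Arveson's Theorem, it extends further to a unital completely positive map \(\Psi\colon\Bound(\Hils')\to\Bound(\Hils)\), which is automatically an \(\Mult(D)\)-bimodule map.  Fix \(y_0\in Y\) and let \(j(f)\) multiply on the tensor factor \(L^2Q\) by the function \(x\mapsto f(xy_0)\).  The unital homomorphism~\(j\) is equivariant, and its range commutes with the image of~\(A\).  Since the images of \(A\) and~\(G\) lie in \(\Mult(D)\), the map \(\Phi\defeq\Psi\circ j\) has the required properties.

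  (2) Let \(\tilde\Hils\) be the Stinespring dilation, that is, the Hausdorff completion of the algebraic tensor product \(\Cont(Y)\odot\Hils\) for \(\langle f\otimes\xi,f'\otimes\xi'\rangle\defeq\langle\xi,\Phi(\bar ff')\xi'\rangle\).  The properties of~\(\Phi\) imply that
  \[
  \tilde\pi(a)(f\otimes\xi)\defeq f\otimes\pi(a)\xi,\qquad
  \tilde V_g(f\otimes\xi)\defeq g\cdot f\otimes V_g\xi
  \]
  define a covariant representation~\(\tilde\rho\) of \((A,G)\) that contains~\(\rho\).  It satisfies~\eqref{eq:twist} because \(\partial(H)\) acts trivially on~\(Y\).  Left multiplication by \(\Cont(Y)\) is covariant for~\(\tilde V\) and commutes with~\(\tilde\pi(A)\).

  Let \((\mu_i)\) be as in~\eqref{eq:amenable}.  The function \(y\mapsto(\mu_i^y)^{1/2}\) is a unit vector in the Hilbert \(\Cont(Y)\)-module \(\Cont(Y,L^2Q)\).  So it defines an isometry \(T_i\colon\tilde\Hils\to\tilde\Hils\otimes L^2Q\).  It intertwines the representations of~\(A\), and
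  \[
  \norm{(\tilde V_g\otimes\lambda_Q(g))T_i-T_i\tilde V_g}
  \le\sup_{y\in Y}\norm{g\cdot\mu_i^y-\mu_i^{gy}}_1^{1/2}\to0
  \]
  uniformly on compact subsets of~\(G\).  Hence \(\norm{\tilde\rho(f)}\le\norm{(\tilde\rho\otimes\lambda_Q)(f)}\) for all \(f\in\Contc(G,A)\).  Thus \(\rho\prec\tilde\rho\otimes\lambda_Q\).
\end{proof}

\section{Iterated crossed products}
\label{sec:iterated}

\begin{definition}
  A \emph{tower} \(H\to K\to G\) consists of two crossed modules \((G,H,\partial_H,c)\) and \((G,K,\partial_K,c)\) and a continuous \(G\)-equivariant homomorphism \(\varphi\colon H\to K\) with \(\partial_K\circ\varphi=\partial_H\).
\end{definition}

Then \((K,H,\varphi,c\circ\partial_K)\) is a crossed module as well.  An action \((\alpha,u)\) of \((G,H)\) on~\(A\) restricts to the action \((\alpha\circ\partial_K,u)\) of \((K,H)\).  We abbreviate
\[
B\defeq A\rtimes(K,H),\qquad \Bred\defeq A\rred(K,H).
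\]
Recall from~\cite{BMZ} that \((G,K)\) acts on \(A\rtimes K\): an element \(g\in G\) acts by~\(\alpha_g\) on~\(A\) and by~\(c_g\) on~\(K\), and the unitaries are given by the canonical map from~\(K\) to the multiplier algebra.  Each \(g\) acts by an automorphism of the whole system \((A,K,H)\).  So it permutes the covariant representations of this system and also the tempered ones.  Hence the action of \((G,K)\) descends to \(B\) and to~\(\Bred\).

\begin{example}
  \label{exa:extension}
  Let \(\cm_1\into\cm_2\onto\cm_3\) be a strict extension of crossed modules \(\cm_i=(G_i,H_i)\), that is, both \(G_1\into G_2\onto G_3\) and \(H_1\into H_2\onto H_3\) are extensions of locally compact groups.  Following the approach of~\cite{BM}, put
  \[
  K\defeq(H_2\rtimes_c G_1)\bigm/\{(h^{-1},\partial(h))\mid h\in H_1\},
  \]
  with the diagonal action of~\(G_2\), \(\partial_K[h,g]\defeq\partial(h)g\) and \(\varphi(h)\defeq[h,1]\).  Since \(hc_g(h)^{-1}\in H_1\) for \(h\in H_2\) and \(g\in G_1\), this is a tower \(H_2\to K\to G_2\).

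  The crossed modules \((K,H_2)\) and~\(\cm_1\) have the same Hausdorff quotient.  For an action of~\(\cm_2\), they also have the same covariant representations: extend \((\pi,V)\) by \([h,g]\mapsto\pi(u_h)V_g\).  So they have the same full and reduced crossed products.  Dividing both groups in \((G_2,K)\) by~\(G_1\) gives~\(\cm_3\).  Thus \((G_2,K)\) stands for~\(\cm_3\) in the same way that \((G,N)\) stands for \(G/N\) in Green's theory, and we denote its crossed products by \(\rtimes\,\cm_3\) and \(\rred\cm_3\).
\end{example}

The first part of the following theorem is a variant of the results of \cite{BMZ} and~\cite{BM}.  It serves to compare the reduced crossed products.

\begin{theorem}
  \label{the:main}
  Let \(H\to K\to G\) be a tower and let \((G,H)\) act on~\(A\).
  \begin{enumerate}
  \item There is a natural isomorphism \(\bigl(A\rtimes(K,H)\bigr)\rtimes(G,K)\cong A\rtimes(G,H)\).
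  \item It induces a surjection \(\kappa\colon\bigl(A\rred(K,H)\bigr)\rred(G,K)\onto A\rred(G,H)\).
  \item If the Hausdorff quotient of \((K,H)\) is exact, then \(\kappa\) is an isomorphism.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A covariant representation of \((B,(G,K))\) consists of a covariant representation \((\pi,U)\) of \((A,(K,H))\) and a representation~\(V\) of~\(G\), covariant for \(\pi\) and~\(U\), with \(U=V\circ\partial_K\).  So \(U\) is redundant, and the remaining conditions say that \((\pi,V)\) is a covariant representation of \((A,(G,H))\).  This bijection is implemented by the integrated forms of the universal representations, and it gives~(1).

  The bijection commutes with tensoring by representations of \(G/\bar K\).  Therefore, \(\Bred\rred(G,K)\) is the quotient of \(A\rtimes(G,H)\) defined by the family of representations
  \begin{equation}
    \label{eq:family}
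    \rho\otimes\lambda_{G/\bar K},\qquad\text{where \(\rho|_K\) is tempered for \((K,H)\)}.
  \end{equation}
  Here \(\rho=(\pi,V)\) is a covariant representation of \((A,(G,H))\), and \(\rho|_K\defeq(\pi,V\circ\partial_K)\).

  Let \(Q\defeq G/\bar H\) and \(R\defeq K/\overline{\varphi(H)}\).  The group~\(G\) acts continuously on~\(R\).  An element \(\partial_H(h)\) acts on~\(K\) by conjugation with~\(\varphi(h)\), hence trivially on~\(R\).  By continuity, the action descends to~\(Q\).  With the homomorphism \(\partial\colon R\to Q\) induced by~\(\partial_K\), we get a crossed module \((Q,R)\), and the closure of \(\partial(R)\) is \(\bar K/\bar H\).

  Let \(\rho=\sigma\otimes\lambda_Q\) for a faithful representation~\(\sigma\) of \(A\rtimes(G,H)\).  Corollary~\ref{cor:weak} for \((Q,R)\) gives
  \[
  \rho|_K=\sigma|_K\otimes(\lambda_Q\circ\partial)\prec\sigma|_K\otimes\lambda_R.
  \]
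  So \(\rho\otimes\lambda_{G/\bar K}\) belongs to the family~\eqref{eq:family}.  It is a multiple of~\(\rho\) by Fell's absorption principle.  This proves~(2).

  Now let \(R\) be exact.  By Corollary~\ref{cor:weak}, \(\bar K/\bar H\) is exact, so it acts amenably on a non-empty compact space~\(Y\).  Let \(R\) act on~\(Y\) through~\(\partial\).  Let \(\rho=(\pi,V)\) be as in~\eqref{eq:family}.  Proposition~\ref{pro:ucp}(1) for \((K,H)\) gives a unital completely positive map \(\Phi\colon\Cont(Y)\to\pi(A)'\) with
  \[
  \Phi(g\cdot f)=V_g\Phi(f)V_g^*
  \]
  for all \(g\in\partial_K(K)\).  Both sides are weakly continuous in~\(g\), so the equation holds for all \(g\in\bar K\).  By Proposition~\ref{pro:ucp}(2), \(\rho|_{\bar K}\) is tempered for \((\bar K,H)\).  By Lemma~\ref{lem:induce}, \(\rho\otimes\lambda_{G/\bar K}\) is tempered for \((G,H)\).  So all representations in~\eqref{eq:family} factor through~\(\kappa\), which proves~(3).
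\end{proof}

If \(K\) is a closed subgroup of~\(G\), then Lemma~\ref{lem:induce} applies at once and exactness is not needed.  For trivial~\(H\), this is the known theorem for closed normal subgroups.  Specialising Theorem~\ref{the:main} to trivial~\(H\) and renaming the groups, we get the reduced form of~\eqref{eq:full}:

\begin{corollary}
  \label{cor:main}
  Let \((G,H)\) be a crossed module with exact~\(H\) and let \(G\) act on~\(A\).  Then \((A\rred H)\rred(G,H)\cong A\rred G\).  If \(G/\bar H\) is amenable, for instance, if \(\partial\) has dense range, then also \((A\rred H)\rtimes(G,H)\cong A\rred G\).
\end{corollary}

Next we show that the hypothesis in Theorem~\ref{the:main}(3) is optimal.  The link between exactness and fibres of reduced crossed products that we use for this is due to Kirchberg and Wassermann~\cite{KWbundles}; we include a proof of the version we need.

\begin{theorem}
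  \label{the:sharp}
  The following are equivalent for a crossed module~\(\cm_1\):
  \begin{enumerate}
  \item its Hausdorff quotient~\(Q\) is exact;
  \item the functor \(A\mapsto A\rred\cm_1\) is exact;
  \item \(\kappa\colon(A\rred\cm_1)\rred\cm_3\to A\rred\cm_2\) is an isomorphism for all strict extensions \(\cm_1\into\cm_2\onto\cm_3\) and all actions of~\(\cm_2\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume~(1).  Then (3) follows from Theorem~\ref{the:main} and Example~\ref{exa:extension}.  Let \(I\triangleleft A\) be an invariant ideal.  The map \(I\rred\cm_1\to A\rred\cm_1\) is injective because covariant representations of~\(I\) extend to~\(A\), and \(A\rred\cm_1\to(A/I)\rred\cm_1\) is surjective.  The criterion in Proposition~\ref{pro:ucp} depends only on \(\pi(A)\) and~\(V\).  So a tempered representation of~\(A\) that vanishes on~\(I\) is tempered as a representation of \(A/I\).  This proves~(2).  Conversely, (2) implies~(1) by considering actions with \(u=1\).

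  Assume~(3).  Let \(Y\) be a compact space, \(y\in Y\), and let \(Q\) act \(\Cont(Y)\)-linearly on a \(\Cont(Y)\)-algebra~\(D\).  Let \(Z\) be the discrete group of continuous maps \(z\colon Y\to\Torus\) with \(z(y)=1\).  Take \(\cm_2=(G_1,H_1\times Z)\) and \(\cm_3=(1,Z)\), where \(\partial\) and~\(c\) are trivial on~\(Z\).  Then \(\cm_2\) acts on~\(D\) with \(u_{(h,z)}=z\).  The functions \(z-1\) generate the ideal \(\Cont_0(Y\setminus\{y\})\).  Hence \(D\rred\cm_2=D_y\rred Q\), whereas \((D\rred\cm_1)\rred\cm_3=(D\rred Q)_y\).  So (3) gives
  \begin{equation}
    \label{eq:fibre}
    (D\rred Q)_y\cong D_y\rred Q.
  \end{equation}

  Now let \(I\) be an invariant ideal in a \(Q\)-\(\Cst\)-algebra \((E,\alpha)\).  There is an approximate unit \((e_i)_{i\in\Lambda}\) of positive contractions in~\(I\) such that the maps \(g\mapsto\alpha_g(e_i)\) are equicontinuous and \(\norm{\alpha_g(e_i)-e_i}\to0\) for each~\(g\).  Indeed, convolving any approximate unit with a fixed compactly supported probability density gives the first property.  Since \(\alpha_g(e_i)-e_i\to0\) weakly, passing to convex combinations then gives the second.

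  Let \(D\subseteq\ell^\infty(\Lambda,E)\) be the subalgebra of \(Q\)-continuous elements, let \(Y=\beta\Lambda\), and let \(y\) be a cofinal ultrafilter.  Then \(E\subseteq D\) and \(e\defeq(e_i)\in D\), and the image of~\(e\) in~\(D_y\) is invariant.  So \(b\mapsto(1-e)b(1-e)\) defines an equivariant completely positive contraction \(E/I\to D_y\).  Such maps induce contractions between reduced crossed products.  For \(f\in\Contc(Q,E)\), we get from~\eqref{eq:fibre} that
  \begin{align*}
    \norm{f+I\rred Q}
    &\le\lim_{i\to y}\norm{(1-e_i)f(1-e_i)}_{E\rred Q}
    \le\norm{(1-e)f(1-e)}_{(D\rred Q)_y}\\
    &=\norm{(1-e)f(1-e)}_{D_y\rred Q}\le\norm{f}_{(E/I)\rred Q}.
  \end{align*}
  Thus \((E\rred Q)/(I\rred Q)=(E/I)\rred Q\), and \(Q\) is exact.
\end{proof}

\subsection{Reduction to groups and fibres}

Theorem~\ref{the:structure} also has a consequence for full crossed products.  By a \emph{twisted crossed product by} \(M/N\) we mean Green's crossed product for the crossed module \((M,N)\) of a closed normal subgroup.

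\begin{theorem}
  \label{the:decompose}
  Let \(\cm=(G,H)\) be any crossed module and let it act on~\(A\).  There are \(\Cst\)-algebras \(A_0,\dotsc,A_k\) such that
  \begin{enumerate}
  \item \(A_0\) is a fibre of a crossed product of~\(A\) by a compact group;
  \item for \(1\le i\le k\), \(A_i\) is a fibre of a twisted crossed product of~\(A_{i-1}\) by an Abelian group;
  \item \(A\rtimes\cm\) and \(A\rred\cm\) are the full and the reduced twisted crossed product of~\(A_k\) by \(G/\bar H\).
  \end{enumerate}
  The groups, the base spaces and the points in them depend only on~\(\cm\).
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{the:structure} to \((\bar H,H)\).  Choose closed normal subgroups \(C=L_0\subseteq\dotsb\subseteq L_k=L\) of~\(L\) with Abelian quotients \(L_i/L_{i-1}\).  Put \(H_i\defeq H_{L_i}\) and \(A_i\defeq A\rtimes(L_i,H_i)\).

  A covariant representation \((\pi,V)\) for \((L,H_L)\) gives a representation \((h,l)\mapsto\pi(u_h)V_l\) of \(H\rtimes_cL\) that is trivial on~\(\Delta\).  By Theorem~\ref{the:structure}(2), it therefore extends uniquely to a covariant representation for \((\bar H,H)\).  So \(A_k=A\rtimes(\bar H,H)\), and (3) follows from Theorem~\ref{the:main} for the tower \(H\to\bar H\to G\).

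  Let \(V\) denote the canonical representation of~\(L_i\) in \(\Mult(A\rtimes L_i)\).  For \(h\in H_i\), the unitary \(w_h\defeq u_h^*V_{\partial(h)}\) commutes with~\(A\).  It follows that \(w\) is a strictly continuous representation of~\(H_i\), and \(V_gw_hV_g^*=w_{c_g(h)}\).  The algebra~\(A_i\) is obtained by imposing the relation \(w=1\).

  Let \(i\ge1\) and \(E\defeq A\rtimes(L_i,H_{i-1})\).  This is a twisted crossed product of \(A_{i-1}\) by \(L_i/L_{i-1}\), by Theorem~\ref{the:main} for \(H_{i-1}\to L_{i-1}\to L_i\).  We have \(c_g(h)h^{-1}\in H_{i-1}\) for \(g\in L_i\) and \(h\in H_i\).  So \(w\) becomes a representation of the Abelian group \(H_i/H_{i-1}\) in the centre of \(\Mult(E)\).  This makes \(E\) a \(\Cst\)-algebra over the dual group, and \(A_i\) is the fibre at the trivial character.

  Finally, let \(i=0\).  The fixed point algebra \(\Cst(H_0)^C\) is central in \(\Cst(H_0)\) because all inner automorphisms of~\(H_0\) come from~\(C\), and it contains an approximate unit.  Write it as \(\Cont_0(Y)\), and let \(y\in Y\) correspond to the trivial representation.  The image of \(\Cont_0(Y)\) under~\(w\) commutes with \(A\) and~\(C\), so \(A\rtimes C\) is a \(\Cont_0(Y)\)-algebra.  In a representation of its fibre at~\(y\), we have \(\int f(h)w_h\,\textup dh=1\) for every \(C\)-invariant probability density \(f\in\Contc(H_0)\).  By strict convexity of Hilbert space, \(w_h=1\) on the support of~\(f\).  These supports cover~\(H_0\), so \(w=1\).  Conversely, a representation with \(w=1\) factors through this fibre.  Hence \(A_0=(A\rtimes C)_y\).
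\end{proof}

\section{Crossed modules of groupoids}
\label{sec:groupoids}

In this section, groupoids are second countable and locally compact with Haar systems, and \(\Cst\)-algebras and Hilbert spaces are separable.  A crossed module \((G,H)\) now consists of a groupoid~\(G\) with object space~\(X\) and a group bundle~\(H\) over~\(X\), with \(\partial\) and~\(c\) as before.  It acts on \(\Cont_0(X)\)-algebras; see~\cite{BMZ} for the continuity conditions.  Towers are defined as above.  For each \(x\in X\), the crossed module of groups \((G_x^x,H_x)\) acts on~\(A_x\).

By Renault's Disintegration Theorem~\cite{Renault}, every representation of \(A\rtimes G\) comes from a quasi-invariant measure on~\(X\), a measurable field of representations~\(\pi_x\) of~\(A_x\), and a covariant unitary representation~\(V\) of~\(G\) on this field.  The crossed product \(A\rtimes(G,H)\) is defined in~\cite{BMZ} as the coequaliser of two maps, which integrate \(h\mapsto V_{\partial(h)}\) and \(h\mapsto\pi_x(u_h)\) over the fibres~\(H_x\).  So a representation factors through it if and only if, for almost all~\(x\),
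\begin{equation}
  \label{eq:twist_groupoid}
  V_{\partial(h)}=\pi_x(u_h)\qquad\text{for all }h\in H_x.
\end{equation}

A covariant representation \(\rho=(\pi,V)\) of \((A_x,G_x^x)\) induces a representation \(\Ind_x\rho\) of \(A\rtimes G\), which lives on the orbit of~\(x\).  Its Hilbert space at~\(y\) consists of the classes \([g,\xi]\) with \(g\in G_x^y\), where \([gk,\xi]=[g,V_k\xi]\) for \(k\in G_x^x\).  The groupoid acts by left translations, and \(\pi_y(a)[g,\xi]=[g,\pi(\alpha_g^{-1}(a))\xi]\).  For \(h\in H_y\), we have
\begin{equation}
  \label{eq:induced}
  [\partial(h)g,\xi]=[g,V_{\partial(c_g^{-1}(h))}\xi].
\end{equation}
Hence \(\Ind_x\rho\) satisfies~\eqref{eq:twist_groupoid} if \(\rho\) satisfies~\eqref{eq:twist}.

\begin{definition}
  The \emph{reduced crossed product} \(A\rred(G,H)\) is the quotient of \(A\rtimes(G,H)\) by the common kernel of the representations \(\Ind_x\rho\), where \(x\in X\) and \(\rho\) is a tempered covariant representation of \((A_x,(G_x^x,H_x))\).
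\end{definition}

For trivial~\(H\), this is \(A\rred G\) by induction in stages.  If \(G\) is \'etale and \(H\) is an open normal subgroup bundle, then \(\Cont_0(X)\rred(G,H)\) is defined by the representations on \(\ell^2(G_x/H_x)\).  So it is the reduced \(\Cst\)-algebra of the possibly non-Hausdorff groupoid \(G/H\), as in~\cite{Connes}.

\begin{lemma}
  \label{lem:ideal}
  Let \((E,\beta)\) be a \(G\)-\(\Cst\)-algebra and let \(J(x)\triangleleft E_x\) be ideals with \(\beta_g(J(\source(g)))=J(\range(g))\) for all \(g\in G\).  Then the ideal
  \[
  J\defeq\{e\in E\mid e_x\in J(x)\text{ for all }x\in X\}
  \]
  is \(G\)-invariant.
\end{lemma}

\begin{proof}
  Let \(e\in J\), \(g\in G\) and \(\varepsilon>0\).  Choose \(e'\in E\) with \(e'_{\range(g)}=\beta_g(e_{\source(g)})\).  By upper semicontinuity, \(\norm{e'_{\range(g')}-\beta_{g'}(e_{\source(g')})}<\varepsilon\) for all \(g'\) near~\(g\).  Since the range map is open, the distance from \(e'_y\) to \(J(y)\) is less than~\(\varepsilon\) for all \(y\) near~\(\range(g)\).  As \(E/J\) embeds into \(\prod_yE_y/J(y)\), the image of~\(e'\) in \((E/J)_{\range(g)}\) has norm at most~\(\varepsilon\).  So it vanishes, and \(\beta_g\) maps the fibre \(J_{\source(g)}\) into~\(J_{\range(g)}\).
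\end{proof}

Let \(H\to K\to G\) be a tower and let \((G,H)\) act on~\(A\).  Then \((G,K)\) acts on \(E\defeq A\rtimes K\), which has fibres \(A_x\rtimes K_x\).  Apply Lemma~\ref{lem:ideal} with \(E_x/J(x)=A_x\rtimes(K_x,H_x)\) and with \(E_x/J(x)=A_x\rred(K_x,H_x)\).  In the first case, \(E/J\) is \(B\defeq A\rtimes(K,H)\), because irreducible representations of~\(E\) factor through fibres.  In the second case, it is \(\Bred\defeq A\rred(K,H)\) by definition.  So \((G,K)\) acts on \(B\) and~\(\Bred\), and there are equivariant surjections
\begin{equation}
  \label{eq:fibre_maps}
  A_x\rtimes(K_x,H_x)\onto(\Bred)_x\onto A_x\rred(K_x,H_x).
\end{equation}

\begin{theorem}
  \label{the:groupoids}
  Parts \textup{(1)} and~\textup{(2)} of Theorem~\textup{\ref{the:main}} hold for towers of groupoids.  The map~\(\kappa\) is an isomorphism if, for each \(x\in X\), the Hausdorff quotient of \((K_x,H_x)\) is exact and the second map in~\eqref{eq:fibre_maps} is injective.
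\end{theorem}

\begin{proof}
  The main theorem of~\cite{BMZ} identifies \(E\rtimes(G,K)\) with \(A\rtimes G\).  Under this isomorphism, \((\pi_x,V_g)\) corresponds to the covariant representation of~\(E\) with the same~\(V\) and with the representations \(\pi_x\rtimes(V\circ\partial_K|_{K_x})\) of~\(E_x\).  Full crossed products by crossed modules are exact~\cite{BMZ}.  So the representations of \(B\rtimes(G,K)\) are those where the representation of~\(E\) factors through~\(B\).  This means that \(V_{\partial_K(\varphi(h))}=\pi_x(u_h)\) for all \(h\in H_x\) and almost all~\(x\), which is~\eqref{eq:twist_groupoid}.  This proves~(1).

  Formula~\eqref{eq:induced}, applied to~\(K\), shows that this correspondence commutes with~\(\Ind_x\).  Thus \(\Bred\rred(G,K)\) and \(A\rred(G,H)\) are both quotients of \(A\rtimes(G,H)\) defined by families of representations \(\Ind_x\rho\).  In the first family, \(\rho\) runs through the representations of the first algebra in
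  \[
  (\Bred)_x\rred(G_x^x,K_x)\onto\bigl(A_x\rred(K_x,H_x)\bigr)\rred(G_x^x,K_x)\onto A_x\rred(G_x^x,H_x),
  \]
  and in the second, through those of the last algebra.  The two surjections come from~\eqref{eq:fibre_maps} and Theorem~\ref{the:main}(2).  So the first family contains the second, which gives~\(\kappa\).  Under the additional assumptions, both surjections are isomorphisms by Theorem~\ref{the:main}(3), and the two families coincide.
\end{proof}

\begin{corollary}
  Let \((G,H)\) be a crossed module of groupoids such that the reduced crossed product functor of the group bundle~\(H\) is exact.  Then \((A\rred H)\rred(G,H)\cong A\rred G\) for every \(G\)-\(\Cst\)-algebra~\(A\).
\end{corollary}

\begin{proof}
  Exactness for actions concentrated at~\(x\) shows that \(H_x\) is exact.  Exactness for the ideal \(\Cont_0(X\setminus\{x\})A\) gives \((A\rred H)_x=A_x\rred H_x\).  Now apply Theorem~\ref{the:groupoids} to the tower \(X\to H\to G\).
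\end{proof}

\begin{example}
  The condition on~\eqref{eq:fibre_maps} cannot be omitted; compare~\cite{BEM}.  Let \(X=\N\cup\{\infty\}\), let \(\Lambda=\mathbb F_2\times\Z/2\), and let \(G=X\times\Lambda\).  Define open subgroup bundles by \(H_n=K_n=\Lambda\) for \(n\in\N\), \(H_\infty=\{1\}\) and \(K_\infty=\mathbb F_2\).  Take \(A=\Cont(X)\) with \(u=1\).  All isotropy groups are exact.  The trivial character of~\(\mathbb F_2\) factors through \((\Bred)_\infty\), being the limit of the trivial characters at \(n\in\N\).  So the character \(1\otimes\textup{sign}\) of~\(G_\infty\) factors through \(\Bred\rred(G,K)\).  But \(A\rred(G,H)\) is defined by the trivial characters at \(n\in\N\) and by \(\lambda_\Lambda\) at~\(\infty\).  These do not weakly contain \(1\otimes\textup{sign}\), since \(\mathbb F_2\) is not amenable.
\end{example}

\section{An example}
\label{sec:example}

The extensions used to prove Theorem~\ref{the:sharp} do not come from towers with trivial~\(H\), and they need large coefficient algebras.  Here we disprove~\eqref{eq:reduced} itself, without coefficients.

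Let \(\langle z\rangle\into H\onto G\) be a central extension of discrete groups, viewed as a crossed module, and let it act on~\(D\).  The Hausdorff quotient is trivial, and a covariant representation is just a representation of~\(D\) in which \(u_z\) acts as~\(1\).  Hence
\begin{equation}
  \label{eq:central}
  D\rred(G,H)=D\rtimes(G,H)=D\bigm/\overline{(u_z-1)D}.
\end{equation}

\begin{theorem}
  \label{the:counter}
  There is a central extension \(\Z\into H\onto G\) of finitely generated groups such that \(\kappa\colon\Cred(H)\rred(G,H)\to\Cred(G)\) is not injective.
\end{theorem}

As in the work of Higson, Lafforgue and Skandalis~\cite{HLS}, the failure of exactness comes from expanders in a Cayley graph.  We shall place the negative of an adjacency operator on them.  Its spectrum stays away from the degree, but arbitrarily small characters of the centre reverse its sign on one of the expanders.  An auxiliary graph product replaces the coefficient algebra.

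\subsection{A small cancellation group}

Lubotzky, Phillips and Sarnak~\cite{LPS} construct finite, connected, \(6\)-regular graphs \(\Theta_1,\Theta_2,\dotsc\) whose girths tend to infinity, whose diameters are bounded by a constant multiple of their girths, and whose adjacency eigenvalues are all at least \(-2\sqrt5\).  We pass to a subsequence with large, rapidly growing girths.  By Osajda~\cite[Theorem~1]{Osajda}, these graphs have a reduced labelling by a finite set~\(S\) such that the label of a reduced path of length at least \(\girth(\Theta_n)/12\) in~\(\Theta_n\) appears on no other path in \(\bigsqcup_k\Theta_k\).

Let \(F\) be the free group on~\(S\), let \(N\) be the normal subgroup generated by the labels of closed paths, and let \(\Gamma\defeq F/N\).  Its Cayley graph has edges \(\{v,vs\}\) for \(s\in S^\pm\defeq S\sqcup S^{-1}\).  A \emph{relator} is the image of a label-preserving map from some~\(\Theta_n\) to the Cayley graph.  We use three facts from graphical small cancellation theory.
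\begin{enumerate}[label=\textup{(S\arabic*)}]
\item These maps are isometric embeddings with convex image~\cite[\S2]{GS}.  In particular, relators are induced subgraphs.  If \(\Theta\neq\Theta'\) are relators, then reduced paths in \(\Theta\cap\Theta'\) have length less than \(\girth(\Theta)/12\).
\item Every simple closed path in the Cayley graph shares a subpath~\(\tau\) with a simple closed path~\(\sigma\) in some relator, such that \(\abs\tau>\frac34\abs\sigma\).  This is Greendlinger's Lemma.  Indeed, there is a van Kampen diagram whose faces are labelled by simple closed paths in the~\(\Theta_n\) and whose interior arcs are pieces.  Either it is a single face, or the curvature formula gives a face with one exterior and at most three interior arcs; see \cite[\S2]{Gruber} and \cite[\S2]{GS}.
\item The presentation of~\(\Gamma\) by the cyclically reduced labels of free generators of the groups \(\pi_1(\Theta_n)\) is aspherical~\cite[Theorem~2.18]{Gruber}.  Hence these words form a basis of the \(\Z\Gamma\)-module \(N/[N,N]\), and so of the Abelian group \(N/[F,N]\).
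\end{enumerate}
By~(S2), the Cayley graph has no loops or multiple edges.  The first step in the next proof is a known Helly property of relators; see~\cite{OP}.

\begin{lemma}
  \label{lem:clique}
  Let \(\Sigma\subseteq\Gamma\) be such that any two of its elements lie in a common relator.  If \(\Sigma\) contains the vertices of a simple closed path, then \(\Sigma\) lies in one relator.
\end{lemma}

\begin{proof}
  We first show that three pairwise intersecting relators \(\Theta^1,\Theta^2,\Theta^3\) have a common vertex.  Suppose not.  Choose vertices \(v_i\in\Theta^j\cap\Theta^k\), for \(\{i,j,k\}=\{1,2,3\}\), that span a geodesic triangle of minimal perimeter.  By convexity, the side opposite to~\(v_i\) lies in~\(\Theta^i\).  By minimality, the triangle is a simple closed path.  Let \(\tau\subseteq\sigma\subseteq\Theta\) be given by~(S2).  If \(\Theta\) is none of the~\(\Theta^i\), then \(\tau\) consists of at most four subpaths of the sides, and (S1) gives \(\abs\tau<\frac4{12}\abs\sigma\).  If \(\Theta=\Theta^i\), then \(\tau\) avoids~\(v_i\).  So it consists of at most one subpath of each side.  The one in~\(\Theta^i\) is a geodesic, so \(\abs\tau\le(\frac12+\frac2{12})\abs\sigma\).  Both cases contradict~(S2).

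  Now apply (S2) to a simple closed path in~\(\Sigma\).  We get a relator~\(\Theta\) and vertices \(v,v'\in\Sigma\cap\Theta\) at distance \(\lfloor\girth(\Theta)/2\rfloor\).  Given \(w\in\Sigma\), choose relators \(\Theta'\ni v,w\) and \(\Theta''\ni v',w\), and a vertex \(o\in\Theta\cap\Theta'\cap\Theta''\).  If \(\Theta'\neq\Theta\neq\Theta''\), then (S1) gives \(d(v,v')\le d(v,o)+d(o,v')<\girth(\Theta)/6\), which is false.  So \(w\in\Theta\).
\end{proof}

\subsection{The central extension}

Let \(\epsilon\colon F\to\Z\) send all elements of~\(S\) to~\(1\).  By~(S3), there is a conjugation-invariant homomorphism \(\nu\colon N\to\Z\) with \(\nu(w)=n\epsilon(w)\) whenever \(w\) labels a closed path in~\(\Theta_n\).  Let \(\langle z\rangle\) be infinite cyclic.  Then
\[
\tilde\Gamma\defeq(F\times\langle z\rangle)\bigm/\{wz^{-\nu(w)}\mid w\in N\}
\]
is a central extension of~\(\Gamma\) by~\(\langle z\rangle\).  Substituting \(sz^{-n}\) for each \(s\in S\) makes the labels of closed paths in~\(\Theta_n\) trivial in~\(\tilde\Gamma\).  So the vertices~\(v\) of a relator \(\Theta\cong\Theta_n\) have lifts \(\tilde v\in\tilde\Gamma\) with
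\begin{equation}
  \label{eq:lift}
  \tilde v\,s=\widetilde{vs}\,z^{\pm n}\qquad\text{whenever \(s\in S^\pm\) and \(v,vs\in\Theta\)}.
\end{equation}

Let \(\mathcal T\) be the set of \(6\)-element subsets of~\(S^\pm\).  A vertex~\(v\) of a relator~\(\Theta\) has the \emph{type} \(t_\Theta(v)\defeq\{s\in S^\pm\mid vs\in\Theta\}\in\mathcal T\).  Call two elements \((v,t)\) and \((v',t')\) of \(\Omega\defeq\Gamma\times\mathcal T\) \emph{compatible} if \(v\neq v'\) and there is a relator \(\Theta\ni v,v'\) with \(t=t_\Theta(v)\) and \(t'=t_\Theta(v')\).  Fix an integer~\(m\) with
\begin{equation}
  \label{eq:m}
  4\abs S\,\abs{\mathcal T}^2m^{-1/2}\le1/4.
\end{equation}
Let \(W\) be the graph product of copies \(W_a\) of \(\Z/m\) for \(a\in\Omega\), in which \(W_a\) and~\(W_b\) are made to commute for compatible \(a,b\).  Left translation by~\(\Gamma\) preserves compatibility, so \(\Gamma\) acts on~\(W\).  We put
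\[
G\defeq W\rtimes\Gamma,\qquad H\defeq W\rtimes\tilde\Gamma.
\]
These groups are finitely generated, and \(H\) is a central extension of~\(G\) by~\(\langle z\rangle\).  Define
\[
p_a\defeq\frac1m\sum_{x\in W_a}x,\qquad
P_{v,s}\defeq\sum_{t\ni s}p_{(v,t)},\qquad
f\defeq-\sum_{s\in S^\pm}P_{1,s}\,s\,P_{1,s^{-1}}\in\C[H].
\]
The \(p_a\) are projections and \(f\) is self-adjoint.  We let \(\C[W]\) act on \(\ell^2(W)\) by left translations.

For \(\omega\in\Torus\), let \(\pi_\omega\) be the representation of~\(H\) induced from the character \(z\mapsto\omega\).  It factors through \(\Cred(H)\) because \(\Z\) is amenable, and \(\pi_1\) is the regular representation of~\(G\).  We realise \(\pi_\omega\) on the functions \(\xi\colon\tilde\Gamma\to\ell^2(W)\) that satisfy \(\xi(\gamma z)=\omega\xi(\gamma)\) and are square-summable over~\(\Gamma\).  Here \(\tilde\Gamma\) acts by right translations, and \(x\in W\) acts on \(\xi(\gamma)\) by the element \(\gamma\cdot x\in W\).  If \(v\) is the image of~\(\gamma\) in~\(\Gamma\), then
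\begin{equation}
  \label{eq:operator}
  (\pi_\omega(f)\xi)(\gamma)=-\sum_{s\in S^\pm}P_{v,s}P_{vs,s^{-1}}\,\xi(\gamma s).
\end{equation}

\begin{lemma}
  \label{lem:lower}
  Let \(\omega_n\defeq\exp(\pi\textup i/n)\).  The spectrum of \(\pi_{\omega_n}(f)\) meets \([6,\infty)\).
\end{lemma}

\begin{proof}
  Let \(\Theta\cong\Theta_n\) be a relator.  The groups \(W_{(v,t_\Theta(v))}\) for \(v\in\Theta\) commute, so they generate a finite group.  Let \(\zeta\in\ell^2(W)\) be its normalised characteristic function.  Define~\(\xi\) by \(\xi(\tilde v)\defeq\zeta\) for \(v\in\Theta\) and \(\xi\defeq0\) over \(\Gamma\setminus\Theta\).  By~\eqref{eq:lift}, \(\xi(\tilde vs)=-\zeta\) for \(s\in t_\Theta(v)\).  So
  \[
  \langle\xi,\pi_{\omega_n}(f)\xi\rangle=\sum_{v\in\Theta}\sum_{s\in t_\Theta(v)}\langle P_{v,s}\zeta,P_{vs,s^{-1}}\zeta\rangle.
  \]
  All functions \(p_a\zeta\) are non-negative, and \(p_{(v,t_\Theta(v))}\zeta=\zeta\) for \(v\in\Theta\).  Hence every summand is at least~\(1\), and the sum is at least \(6\abs\Theta=6\norm\xi^2\).
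\end{proof}

\begin{lemma}
  \label{lem:upper}
  We have \(\pi_1(f)\le11/2\).
\end{lemma}

\begin{proof}
  Let \(E_a\subseteq W\) be the set of elements that have a reduced expression beginning with a syllable from~\(W_a\).  The normal form theorem for graph products~\cite{EGreen} gives three facts.  Each coset \(W_ax\) has exactly one element outside~\(E_a\).  If \(a,b\) are compatible, then \(W_bE_a=E_a\).  If \(a\neq b\) are not compatible, then \(E_a\cap E_b=\emptyset\).

  Let \(e_a\) be the projection onto \(\ell^2(E_a)\); such projections are a standard tool for graph products, see~\cite{CF}.  Put \(p_a'\defeq\frac m{m-1}e_ap_ae_a\).  On each coset \(W_ax\), the operators \(p_a\) and~\(p_a'\) are the rank-one projections onto the characteristic functions of \(W_ax\) and of \(W_ax\cap E_a\).  Hence \(p_a'\) is a projection and \(\norm{p_a-p_a'}=m^{-1/2}\).  If \(a,b\) are compatible, then \(p_a\) and~\(e_a\) commute with \(p_b\) and~\(e_b\), so \(p_a'\) and~\(p_b'\) commute.  If \(a\neq b\) are not compatible, then \(p_a'p_b'=0\).

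  Let \(f'\) be the operator on \(\ell^2(\Gamma,\ell^2(W))\) obtained from~\eqref{eq:operator} by replacing each \(p_a\) by~\(p_a'\).  Then \(\norm{\pi_1(f)-f'}\le1/4\) by~\eqref{eq:m}.  Since \(3+\sqrt5+1/4<11/2\), it suffices to prove \(f'\le3+\sqrt5\).

  We may test this on finitely supported functions~\(\xi\).  Then only finitely many of the commuting projections~\(p_a'\) occur in \(\langle\xi,f'\xi\rangle\), and we decompose \(\ell^2(W)\) into their joint eigenspaces.  On a non-zero joint eigenspace, the indices~\(a\) with \(p_a'=1\) are pairwise compatible.  So they form a set \(\{(v,t(v))\mid v\in\Sigma\}\), where any two elements of \(\Sigma\subseteq\Gamma\) lie in a common relator.  On this eigenspace, our quadratic form is that of \(-A_Y\otimes1\).  Here \(A_Y\) is the adjacency matrix of the graph~\(Y\) on~\(\Sigma\) whose edges are the \(\{v,vs\}\) with \(s\in t(v)\) and \(s^{-1}\in t(vs)\).

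  The degrees in~\(Y\) are at most~\(6\).  If \(Y\) is a forest, it embeds into the \(6\)-regular tree, so \(\norm{A_Y}\le2\sqrt5\).  Otherwise, Lemma~\ref{lem:clique} and~(S1) show that \(Y\) is a subgraph of a relator~\(\Theta\).  For a real vector~\(\eta\), we then get
  \begin{align*}
    -\langle\eta,A_Y\eta\rangle
    &\le\sum_{\{v,w\}\text{ edge of }\Theta}\bigl(\abs{\eta_v}\abs{\eta_w}-\eta_v\eta_w\bigr)\\
    &=\tfrac12\langle\abs\eta,A_\Theta\abs\eta\rangle-\tfrac12\langle\eta,A_\Theta\eta\rangle
    \le(3+\sqrt5)\norm\eta^2.
  \end{align*}
  In both cases, \(-A_Y\le3+\sqrt5\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:counter}}]
  Let \(b\defeq(f-11/2)_+\in\Cred(H)\).  By Lemma~\ref{lem:upper}, \(b\) maps to~\(0\) in \(\Cred(G)\).  Every element~\(b'\) of the closure of \((z-1)\Cred(H)\) satisfies \(\norm{\pi_\omega(b')}\to0\) as \(\omega\to1\).  But \(\omega_n\to1\), and \(\norm{\pi_{\omega_n}(b)}\ge1/2\) by Lemma~\ref{lem:lower}.  By~\eqref{eq:central}, \(b\) therefore defines a non-zero element of \(\ker\kappa\).
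\end{proof}

The failure also occurs for an injective~\(\partial\).  Choose \(\omega\in\Torus\) of infinite order and let \(G'\) be the quotient of \(H\times\Torus\) by the subgroup generated by \((z,\omega^{-1})\).  Then \(H\to G'\) is injective with dense range, and \((G',H)\) is a crossed module.  It models the same quotient \(\Torus/\omega^\Z\) as the crossed module that acts on the rotation algebra in~\cite{BMZ}.  Cut down the map~\(\kappa\) for \((G',H)\) by the central projection on which \(\Torus\) acts trivially.  The result is the map in Theorem~\ref{the:counter}, so \(\kappa\) is again not injective.

Finally, Theorem~\ref{the:counter} does not depend on our choice of reduced crossed product.  Suppose that \(D\mapsto D\rtimes_\mu(G,H)\) is any quotient of the full crossed product that is functorial for equivariant surjections.  Suppose also that it returns~\(D\) when \(u_z=1\).  This is a minimal requirement, since such actions come from the crossed module \((G,G)\), which models the trivial group.  Apply the functor to the quotient map \(D\to D/\overline{(u_z-1)D}\).  By~\eqref{eq:central}, we get a surjection \(D\rtimes_\mu(G,H)\to D\rtimes(G,H)\) inverse to the canonical one.  So \(\rtimes_\mu\) is the full crossed product, and \eqref{eq:reduced} fails for it as well.

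\section{Summary and outlook}
\label{sec:outlook}

Crossed modules with dense range are built from amenable groups, up to a common factor in \(G\) and~\(H\).  This gives reduced crossed products for all crossed modules, a comparison map for iterated reduced crossed products, and a reduction to twisted group crossed products and fibres.  The comparison map is invertible under an exactness assumption, and in general it is not.

Theorem~\ref{the:sharp} is a criterion for all extensions with a given kernel.  We do not characterise the individual crossed modules for which~\eqref{eq:reduced} holds; besides those with exact~\(H\), they include all closed normal subgroups.  For groupoids, our conditions are sufficient, and we have not tried to remove the separability assumptions.

The outlook of~\cite{BMZ} asks for a Baum--Connes conjecture for crossed modules.  The K-theory of \(A\rred\cm\) is a natural target for the assembly map.  For this purpose it would be useful to know whether \(\kappa\) can also fail to be invertible in K-theory.

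\end{document}
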